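# Collisions and explosion of diffusions with logarithmic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider finitely many Brownian particles in $\mathbb R^d$, $d\ge2$, with logarithmic pair interactions of arbitrary strengths and signs. Keller–Segel systems with unequal masses and planar Coulomb gases with arbitrary charges are examples. We determine which collisions occur, the Hausdorff dimension of the set of times of each, and which clusters can form at explosion. For Keller–Segel particles, a description of the collisions and of the explosion was known for equal masses, in a range of parameters, by work of Fournier and Tardy. Our classification holds for every weighted arrangement of subspaces of codimension at least two.

We also treat every diffusion whose invariant density is a product of real powers of analytic functions. Using resolution of singularities, we give a necessary and sufficient condition for it to visit a stratum on which the density is locally integrable, and we compute the dimension of the set of visits. A weighted log-canonical threshold plays the role of the Bessel dimension, and its multiplicity decides the critical case.

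## 1. Introduction

Let $d,N\ge2$, let $D_1,\dots,D_N>0$, and let $\beta_{ij}=\beta_{ji}$ be real numbers. Consider particles $X^1,\dots,X^N\in\mathbb R^d$ moving according to

$$dX^i_t=\sqrt{2D_i}\,dB^i_t+D_i\sum_{j\ne i}\beta_{ij}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt .\tag{1.1}$$

The system is reversible for the density $\prod_{i<j}|x_i-x_j|^{\beta_{ij}}$. Attracting particles may collide. The process passes through collisions near which the density is integrable, and it ends, or *explodes*, at the others (see §1.1).

**Question 1.1.** Let the $\beta_{ij}$ be arbitrary.

1. Which collisions occur, and how large is the set of times of each?
2. When does the system explode, and which particles collide at that moment?

The Keller–Segel system is the case $d=2$, $D_i=1/2$, $\beta_{ij}=-2\theta/N$. It was constructed by Fournier–Jourdain [FJ17] and Cattiaux–Pédèches [CP16]. Fournier and Tardy [FT] described its collisions and its explosion when $\theta\ge2$ and $N>3\theta$. Unequal masses appear in the coalescing systems of Fatkullin and Zhelezov [Fat13, ZF18], and signed Coulomb particles are studied by van Meurs and Tardy [MT26].

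On the line, Hufnagel and Andraus [HA24] computed the dimension of the collision times of repulsive log-gases; see also the survey [AHMM26]. Non-attainment criteria and an example of a triple collision for squared Bessel particles are given in [LMS26]. To our knowledge, Question 1.1 had not been answered for general couplings.

### 1.1. The diffusion attached to a weight

Let $f_1,\dots,f_k$ be non-zero real analytic functions on $\mathbb R^n$, let $\beta_1,\dots,\beta_k\in\mathbb R$, and put

$$w=\prod_j|f_j|^{\beta_j},\qquad \mu=w\,dx,\qquad Z=\{f_1\cdots f_k=0\}.$$

Let $\Omega$ be the largest open set on which $w$ is locally integrable. The form

$$\mathcal E(u)=\tfrac12\int|\nabla u|^2\,d\mu,\qquad u\in C_c^\infty(\Omega),$$

is closable in $L^2(\Omega,\mu)$, since $w$ is continuous and positive off the null set $Z$. Its closure is a regular, strongly local Dirichlet form. It therefore defines a diffusion $X$ on $\Omega$, with lifetime $\zeta$ [FOT11]. Off $Z$, the generator is

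$$L=\tfrac12\Delta+\tfrac12\nabla\log w\cdot\nabla .$$

After the substitution $x_i\mapsto x_i/\sqrt{2D_i}$, this construction defines the solution of (1.1), as in [CP16, FT].

### 1.2. Main results

For a non-empty set $K\subseteq\{1,\dots,N\}$, put

$$\delta(K)=d(|K|-1)+\sum_{i<j\text{ in }K}\beta_{ij}.$$

A *cluster* is a set $K$ with $|K|\ge2$. A *pattern* is a partition $\mathcal P$ of $\{1,\dots,N\}$ having a cluster among its blocks, and we set $\delta(\mathcal P)=\sum_{K\in\mathcal P}\delta(K)$. The pattern *occurs* at time $t$ if its blocks are exactly the classes of coinciding particles. We call $\mathcal P$ *accessible* if

$$\delta(\mathcal P)<2\quad\text{and}\quad\delta(\mathcal Q)>0\ \text{ for every pattern }\mathcal Q\text{ strictly finer than }\mathcal P .$$

**Theorem A.** *Start the system (1.1) from distinct positions.*

1. *If $\delta(K)>0$ for every cluster $K$, then $\zeta=\infty$ almost surely. Otherwise, almost surely $\zeta<\infty$ and $X_\zeta:=\lim_{t\uparrow\zeta}X_t$ exists.*
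2. *A pattern occurs at some finite time $t\le\zeta$ with positive probability if and only if it is accessible.*
3. *If $\zeta<\infty$, then almost surely exactly one cluster collides at time $\zeta$. It is minimal under inclusion among the clusters with $\delta(K)\le0$. Each such cluster appears with positive probability.*
4. *Let $\mathcal P$ be accessible with $\delta(\mathcal P)>0$. Almost surely, in every open time interval, the set of times at which $\mathcal P$ occurs is empty or has Hausdorff dimension $1-\delta(\mathcal P)/2$.*
5. *Almost surely, whenever $\mathcal P$ occurs at a time $t\le\zeta$, every strictly finer pattern $\mathcal Q$ with $\delta(\mathcal Q)<2$ occurs infinitely often in each interval $(s,t)$.*

This is a special case of Theorem 3.1, which concerns arbitrary subspace arrangements. For a general weight there is no scaling symmetry, and $\delta$ has to be defined differently.

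**Definition 1.2.** Let $S\subset\Omega$ be an analytic submanifold of positive codimension. Its *type at* $p\in S$ is the pair $(\delta,m)\in\mathbb R_{>0}\times\mathbb Z_{\ge1}$ such that, for all small neighborhoods $V$ of $p$,

$$\mu\{x\in V:\operatorname{dist}(x,S)<r\}\asymp r^{\delta}|\log r|^{m-1}\qquad(r\to0).\tag{1.2}$$

We say that $S$ is *of type* $(\delta,m)$ if this pair is the same at all its points.

Thus $\delta$ is the log-canonical threshold of the ideal of $S$ with respect to $\mu$, and $m$ is its multiplicity. Both are read off from a resolution of singularities (§2.3). Every analytic subset of $\Omega$ of positive codimension is a countable union of submanifolds of constant type (Lemma 4.1).

**Theorem B.** *Let $S\subset\Omega$ be of type $(\delta,m)$, and let the law of $X_0$ be equivalent to Lebesgue measure.*

1. *$X$ visits $S$ with positive probability if and only if either $\delta<2$, or $\delta=2$ and $m\ge3$.*
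2. *Almost surely, $\dim_H\{t<\zeta:X_t\in S\}\le\max(0,1-\delta/2)$. If $\delta<2$, equality holds with positive probability.*

That small tubes force a set to be polar is known in great generality [Stu95]. The new parts of Theorem B are the converse and the lower bound on the dimension. They require neither a doubling condition nor a Poincaré inequality.

**Example 1.3.**

1. Let $w=|x^2-y^3|^\beta$ on $\mathbb R^2$, with $-5/6<\beta<0$. At the cusp, $\delta=\min\{2+2\beta,(5+6\beta)/2\}$. So with positive probability the visits to the cusp have dimension $\max\{-\beta,-(1+6\beta)/4\}$. For $\beta<-1/2$, this exceeds the value $-\beta$ predicted by the tangent cone.
2. Let $w=|x|\prod_{j=1}^k(x^4+y_j^2)^{-1/2}$ on $\mathbb R^{k+1}$. The origin has type $(2,k+1)$, so it is visited with positive probability exactly when $k\ge2$.

#### 1.2.1. Keller–Segel particles

For equal masses, a cluster of size $k$ has $\delta=(k-1)(2-k\theta/N)$. Hence, for every $N\ge2$ and $\theta\ge2$, the exploding cluster has exactly $\max(2,\lceil2N/\theta\rceil)$ particles. For $N>3\theta$ this is due to [FT].

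New behavior appears outside that range. For $N\ge4$, two disjoint pairs can collide at the same instant, in different places, exactly when $\theta<N<2\theta$.

For unequal masses, take $d=2$, $D_i=1/(2m_i)$ and $\beta_{ij}=-2m_im_j$. The size of the exploding cluster can now be random. For the masses $(1,1,0.9,0.9)$, the possible clusters are $\{1,2\}$, $\{1,3,4\}$ and $\{2,3,4\}$.

#### 1.2.2. Coulomb gases

Take $d=2$ and $\beta_{ij}=\beta q_iq_j$ with $\beta>0$. Suppose one particle has charge $q>0$, the others have charge $-1$, and $\beta q<2$. Then there is no explosion. For $1\le j<N$, the positive particle can meet exactly $j$ others at once if and only if

$$j(2-\beta q)+\beta\binom j2<2 .$$

So collisions of arbitrarily high order are possible in a gas that does not collapse.

### 1.3. Ideas of the proofs and open questions

#### 1.3.1. Theorem A

Near a collision stratum, the squared distance to it is a squared Bessel process, up to a change of measure. This observation comes from [Fat13, FJ17, FT]. It does not by itself decide what happens, because the system may explode on another stratum first.

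In [FT] this difficulty is handled by constructing and analyzing an angular process. We use instead an induction on the strata, which gives a hitting estimate that is uniform over scales (Proposition 3.6). A path approaching a stratum crosses infinitely many scales. It must therefore meet every adjacent larger stratum with $\delta<2$, and this forces those strata to lie in $\Omega$.

#### 1.3.2. Theorem B

At a suitable corner of a resolution, we construct a family of curves that end on $S$ and carry a fixed proportion of the mass of every tube around $S$. Using families of curves to bound capacities from below is a classical device; compare [Lyo83]. Here it gives a trace inequality with sharp dependence on the resolvent parameter. That inequality produces a random Frostman measure on the set of visits.

We do not address the following two questions.

**Question 1.4.** For a general analytic weight, which strata of $\mathbb R^n\setminus\Omega$ are reached at explosion?

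**Question 1.5.** What replaces Theorem A when $\beta_{ij}\ne\beta_{ji}$?

### 1.4. Conventions

- "Q.e." means outside a set of zero $\mathcal E$-capacity.
- We write $\mathcal E_\lambda(u)=\mathcal E(u)+\lambda\|u\|_{L^2(\mu)}^2$ and $\mathbb P_\nu=\int\mathbb P_x\,\nu(dx)$.
- $\sigma_V$ is the hitting time of $V$, and $\Sigma_r$ is the open $r$-neighborhood of a set $\Sigma$.
- For a linear subspace $F$, the orthogonal projection of $x$ to $F$ is $x_F$, and $\rho_F(x)=|x-x_F|$.

## 2. Preliminaries

### 2.1. Dirichlet forms

We use the following facts from [FOT11, Chapters 2, 4 and 5]. Compactly supported Lipschitz functions on $\Omega$ lie in the domain of $\mathcal E$, by mollification.

**(D1)** $X$ is strong Markov and continuous on $[0,\zeta)$, and $\mu$ is subinvariant. If $\zeta<\infty$, then $X_t$ eventually leaves every compact subset of $\Omega$. In a ball whose closure avoids $Z$, and for q.e. starting point, $X$ is the classical diffusion generated by $L$. For q.e. starting point, almost surely $X_t\notin Z$ for all rational $t>0$ and for almost all $t$.

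**(D2)** A Borel set has zero capacity if and only if it is $\mathbb P_\mu$-almost never visited. In that case it is $\mathbb P_x$-almost never visited, for q.e. $x$.

**(D3)** If $\phi\in C_c(\Omega)$ lies in the domain of the generator and $L\phi$ is bounded, then $\phi(X_t)-\int_0^tL\phi(X_s)\,ds$ is a $\mathbb P_x$-martingale for q.e. $x$.

**(D4)** Let $V\Subset\Omega$ be open, and let $u$ be in the domain of $\mathcal E$ with $u\ge1$ on $V$. Then $\lambda\,\mathbb E_\mu e^{-\lambda\sigma_V}\le\mathcal E_\lambda(u)$. Indeed, $\mathbb E_xe^{-\lambda\sigma_V}$ is the $\lambda$-potential of a measure whose mass is the $\lambda$-capacity of $V$.

**(D5)** Let $\nu$ be a probability measure with compact support in $\Omega$, and suppose that $\nu(|u|)^2\le C_\lambda\mathcal E_\lambda(u)$ for all $u\in C_c^\infty(\Omega)$. Then $\nu$ charges no set of zero capacity. It is the Revuz measure of a positive continuous additive functional $H$, and for Borel $g\ge0$,

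$$\mathbb E_\mu\int_0^1g(X_s)\,dH_s=\int_0^1\!\!\int g(x)\,\mathbb P_x(\zeta>s)\,\nu(dx)\,ds,\qquad \mathbb E_\nu\int_0^\infty e^{-\lambda t}\,dH_t\le C_\lambda .$$

### 2.2. Squared Bessel processes

Let $\mathrm{BESQ}(\delta)$ denote the pathwise unique solution of $dR=2\sqrt R\,dW+\delta\,dt$, stopped at zero if $\delta\le0$. We recall the following from [RY99, Chapter XI], [GY03] and [Ber99].

- The process has Brownian scaling, and it is unbounded if $\delta>0$.
- From a positive value, it hits zero almost surely if $\delta<2$, and almost never if $\delta\ge2$.
- If $0<\delta<2$, its zero set after the first zero is the closed range of a stable subordinator of index $1-\delta/2$. Its intersection with any open interval is therefore empty or has dimension $1-\delta/2$.

For starting points in $[0,1]$, the expected time to reach $1$, or to reach $\{0,1\}$ if $\delta\le0$, is uniformly bounded. This follows from Itô's formula for $R$ when $\delta\ne0$, and for $R\log R$ when $\delta=0$.

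### 2.3. Resolution of singularities

Near $p\in S\subset\Omega$, choose analytic coordinates $(s,z)$ with $S=\{z=0\}$. Apply Hironaka's theorem [Hir64, BM97] to $|z|^2f_1\cdots f_k$. It gives a neighborhood $V\subset\Omega$ of $p$, an analytic manifold $\widetilde V$, and a proper analytic map $\pi:\widetilde V\to V$ that is an isomorphism off closed null sets.

It also gives finitely many closed smooth hypersurfaces $E_i\subset\widetilde V$ with normal crossings. Locally, $|z\circ\pi|^2$, the $f_j\circ\pi$ and the Jacobian of $\pi$ are units times monomials in equations $y_i$ of the $E_i$. Hence

$$|z\circ\pi|\asymp\prod_i|y_i|^{a_i},\qquad \pi^*\mu\asymp\prod_i|y_i|^{b_i-1}\,dy,\tag{2.1}$$

where $a_i\in\mathbb Z_{\ge0}$ and $b_i\in\mathbb R$ depend only on $i$. Local integrability of $w$ gives $b_i>0$.

Integrating monomials, as in [AGV88, Chapter 7], yields (1.2) with

$$\delta=\min\{b_i/a_i:\ a_i>0,\ p\in\pi(E_i)\}.\tag{2.2}$$

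The multiplicity $m$ is the largest number of hypersurfaces attaining this minimum that pass through one point of $\pi^{-1}(p)$.

### 2.4. Subspace arrangements

Let $\mathcal A$ be a finite non-empty set of linear subspaces of $\mathbb R^n$, each of codimension at least two, and let

$$w=\prod_{A\in\mathcal A}\rho_A^{\beta_A},\qquad\beta_A\in\mathbb R.\tag{2.3}$$

A *flat* is an intersection of one or more members of $\mathcal A$. The *stratum* $F^\circ$ of a flat $F$ consists of its points that lie on no $A\not\supseteq F$. The strata partition $Z=\bigcup A$. Put

$$w_F=\prod_{A\supseteq F}\rho_A^{\beta_A},\qquad\delta(F)=\operatorname{codim}F+\sum_{A\supseteq F}\beta_A .$$

Call $F$ *accessible* if $\delta(F)<2$ and $\delta(G)>0$ for every flat $G\supsetneq F$.

The following lemma is the standard integrability criterion for arrangements; compare [Mus06].

**Lemma 2.1.** *A point of $F^\circ$ lies in $\Omega$ if and only if $\delta(G)>0$ for every flat $G\supseteq F$.*

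*Proof.* Near such a point, $w\asymp w_F$. The weight $w_F$ is invariant under translation by $F$ and homogeneous on $F^\perp$. In polar coordinates, it is integrable near the point exactly when $\delta(F)>0$ and $w_F$ is locally integrable off $F$. Now use induction on $\operatorname{codim}F$. ∎

## 3. Diffusions attached to subspace arrangements

In this section $w$ is given by (2.3), and we prove Theorem A.

The process can be started at every $x\notin Z$. Run the classical diffusion until it leaves a small ball around $x$, and then continue with $X$. This is legitimate because the exit law charges no set of zero capacity.

**Theorem 3.1.** *Start $X$ at a point outside $Z$.*

1. *If $\delta(F)>0$ for all flats $F$, then $\zeta=\infty$ almost surely. Otherwise, almost surely $\zeta<\infty$, and $X_\zeta:=\lim_{t\uparrow\zeta}X_t$ exists and lies outside $\Omega$.*
2. *The path, including $X_\zeta$, meets $F^\circ$ with positive probability if and only if $F$ is accessible.*
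3. *Let $F$ be accessible with $\delta(F)>0$. Almost surely, the intersection of $\{t:X_t\in F^\circ\}$ with any open interval is empty or has dimension $1-\delta(F)/2$.*
4. *Almost surely, if $t\le\zeta$ and $X_t\in F^\circ$, and if $G\supsetneq F$ is a flat with $\delta(G)<2$, then $X$ visits $G^\circ$ infinitely often in each interval $(s,t)$.*

By the way the process is started, it suffices to prove the almost sure assertions for q.e. starting point outside $Z$.

### 3.1. Itô's formula and the limit at explosion

Let $\mathcal D$ be the set of $\phi\in C^\infty(\mathbb R^n)$ such that $\nabla\phi(x)\in A$ whenever $x\in A\in\mathcal A$. Smooth functions of finitely many elements of $\mathcal D$ lie in $\mathcal D$.

The set $\mathcal D$ contains $|x|^2$. It also contains every smooth function of $(x_F,\rho_F^2)$ whose support meets no $A\not\supseteq F$. In particular, it contains all sufficiently small radial bump functions centered at any given point. Combining such bumps, we obtain elements of $\mathcal D\cap C_c^\infty(\Omega)$ equal to $1$ on any given compact subset of $\Omega$.

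**Lemma 3.2.** *For $\phi\in\mathcal D$, the function $L\phi$ is locally bounded on $\mathbb R^n$, and*

$$M^\phi_t=\phi(X_t)-\phi(X_0)-\int_0^tL\phi(X_s)\,ds$$

*is a local martingale on $[0,\zeta)$. Moreover, $d\langle M^\phi,M^\psi\rangle=(\nabla\phi\cdot\nabla\psi)(X_t)\,dt$ for $\phi,\psi\in\mathcal D$.*

*Proof.* The component of $\nabla\phi$ normal to $A$ is locally $O(\rho_A)$. Hence $\nabla\log w\cdot\nabla\phi$ is locally bounded, and so is $L\phi$.

Suppose first that $\phi$ has compact support in $\Omega$. The flow $\Phi_t$ of $\nabla\phi$ preserves each $A$, and $w\circ\Phi_t/w=1+O(t)$ uniformly. For $u\in C_c^\infty(\Omega)$ we may therefore differentiate the identity

$$\int(u\circ\Phi_{-t})\,w\,dx=\int u\,(w\circ\Phi_t)\det D\Phi_t\,dx$$

at $t=0$. This gives $\mathcal E(\phi,u)=-\int u\,L\phi\,d\mu$, so (D3) applies.

The general case follows by multiplying by the cutoffs above. The bracket is obtained by applying the result to $\phi\psi$. ∎

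**Lemma 3.3.** *Almost surely on $\{\zeta<\infty\}$, the limit $X_\zeta$ exists and lies outside $\Omega$.*

*Proof.* The process $|X|^2$ has constant drift and bracket $4|X|^2dt$. It is thus bounded on $[0,\zeta)$, and $X_t$ has a limit point $p$ as $t\uparrow\zeta$.

If $\phi\in\mathcal D$ has compact support in $\mathbb R^n$, then $L\phi$ and $\nabla\phi$ are bounded. So $\phi(X_t)$ converges as $t\uparrow\zeta$.

Apply this to the countable family of small radial bumps with rational radii, centered in a countable dense subset of each stratum and of $\mathbb R^n\setminus Z$. For every $\epsilon>0$, one of these bumps is positive at $p$ and supported in $B(p,\epsilon)$. Its limit along the path is positive, so $X_t$ eventually stays in $B(p,\epsilon)$. Thus $X_t\to p$, and $p\notin\Omega$ by (D1). ∎

### 3.2. The process near a stratum

A *cylinder* at $p\in F^\circ$ is a set

$$Q=\{x:|x_F-p|<\epsilon,\ \rho_F(x)<\epsilon\}$$

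whose closure meets no $A\not\supseteq F$. Near $\overline Q$, write $w=e^{2U}w_F$ with $U$ smooth.

Start $X$ in $Q$, and let $\tau$ be the minimum of $\zeta$ and the exit time from $Q$. Put $Y=X_F$ and $R=\rho_F(X)^2$. By Lemma 3.2, on $[0,\tau)$ we have

$$dY=dB+(\nabla U)_F\,dt,\qquad dR=2\sqrt R\,(dW+b\,dt)+\delta(F)\,dt,\tag{3.1}$$

where $|b|\le\sup_Q|\nabla U|$. Here $B$ and $W$ are Brownian motions; for $W$ we use that $R>0$ at almost every time. Extend them independently after $\tau$, and put $b=0$ there.

Let $\widetilde R$ be the solution of the $\mathrm{BESQ}(\delta(F))$ equation driven by $W+\int b\,dt$, with $\widetilde R_0=R_0$. Girsanov's theorem and pathwise uniqueness give the following comparison.

**(C)** *We have $R=\widetilde R$ on $[0,\tau)$. On each interval $[0,T]$, the process $\widetilde R$ is a $\mathrm{BESQ}(\delta(F))$ under an equivalent probability measure. The density of this measure tends to $1$ in $L^1$ as $T\to0$, at a rate depending only on $\sup_Q|\nabla U|$.*

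We say that $X$ *explodes before leaving* an open set if $\zeta<\infty$ and $X[0,\zeta)$ is contained in that set.

**Lemma 3.4.** *There is $\eta\in(0,\epsilon/2)$, depending only on $n$, $\epsilon$, $\delta(F)$ and an upper bound for $\sup_Q|\nabla U|$, such that the following hold for q.e. starting point in $B(p,\eta)\cap\Omega$.*

1. *With probability at least $1/2$, the process explodes or reaches $\{\rho_F=\eta\}$ before leaving $Q$.*
2. *If $\delta(F)<2$, then with probability at least $1/2$ it explodes or visits $F^\circ$ before leaving $Q$.*

*Proof.* We have $R_0<\eta^2$, and the time interval $[0,\eta]$ is long compared with $\eta^2$. By (C), scaling and §2.2, the following hold on $[0,\eta]$ with probability tending to $1$, uniformly, as $\eta\to0$:

- $\widetilde R$ stays below $\epsilon^2$, and $\sup|B|+\eta\sup_Q|\nabla U|<\epsilon/2$;
- $\widetilde R$ reaches $\eta^2$ if $\delta(F)>0$, and it reaches $\{0,\eta^2\}$ if $\delta(F)\le0$;
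- $\widetilde R$ reaches $0$ if $\delta(F)<2$.

On this event, $X$ does not leave $Q$ by time $\eta$. So either it explodes before leaving $Q$, or $R=\widetilde R$ on all of $[0,\eta]$. In the second case, if $\delta(F)\le0$, then $R$ cannot vanish, by Lemma 2.1. Both assertions follow. ∎

### 3.3. A hitting estimate at every scale

**Definition 3.5.** For a flat $F$, a point $a\in F$ and $r>0$, put

$$O(a,r)=\{|x_F-a|<2r,\ r/2<\rho_F(x)<2r\},\qquad C(a,r)=\{|x_F-a|\le r,\ \rho_F(x)=r\}.$$

**Proposition 3.6.** *Let $G\supsetneq F$ be flats with $\delta(G)<2$, and let $\Sigma\subset F^\circ$ be compact. There are $c,r_0>0$ such that, for $a\in\Sigma$, $r<r_0$ and q.e. $x\in C(a,r)\cap\Omega$,*

$$\mathbb P_x\big(X\text{ explodes or visits }G^\circ\text{ before leaving }O(a,r)\big)\ge c .$$

*If $F=\bigcap_{A\in\mathcal A}A$, one constant $c$ works for all $a\in F$ and all $r>0$.*

*Proof.* Rescale space by $x\mapsto(x-a)/r$ and time by $r^{-2}$. The set $O(a,r)$ becomes the fixed set $O=O(0,1)$. For small $r$, only the subspaces containing $F$ meet it, and the weight on it is $e^{2U}w_F$ with $|\nabla U|\le1$. If $F=\bigcap A$, this holds for all $a$ and $r$, with $U$ constant. Consequently, the constants in Lemma 3.4 for a fixed cylinder in $O$ do not depend on $(a,r)$.

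Let $h(x)$ be the probability in the statement, in the new coordinates. We claim that each $p\in O$ has a neighborhood $V_p$ and a constant $c_p>0$, both independent of $(a,r)$, such that

$$h\ge c_p\quad\text{q.e. on }V_p\cap\Omega.\tag{3.2}$$

The claim includes the points $p\notin\Omega$. It implies the proposition, because $C(0,1)$ is compact.

*Points outside $Z$.* By (D1) and the strong Markov property, $h$ agrees q.e. on $O\setminus Z$ with a non-negative solution of $Lh=0$. The stratum $G^\circ$ meets $O$. By Lemma 3.4(2), applied to $G$, we have $h\ge1/2$ q.e. on the part of a fixed ball lying in $\Omega$.

The set $O\setminus Z$ is connected, because all the subspaces have codimension at least two. On its compact subsets, the drift of $L$ is bounded independently of $(a,r)$. The Harnack inequality therefore gives (3.2) for $p\notin Z$.

*Points of $Z$.* Let $p$ lie in the stratum of a flat $E$. We argue by induction on $\operatorname{codim}E$. Choose a cylinder $Q$ at $p$ with $\overline Q\subset O$, and let $\eta$ be given by Lemma 3.4.

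Every point of the compact set $\overline Q\cap\{\rho_E=\eta\}$ lies outside $Z$ or in the stratum of a flat strictly containing $E$. By induction and compactness, $h\ge c'$ q.e. on its intersection with $\Omega$, for some uniform $c'\in(0,1]$.

An explosion before leaving $Q$ already realizes the event defining $h$. So Lemma 3.4(1), (D2) and the strong Markov property give $h\ge c'/2$ q.e. on $B(p,\eta)\cap\Omega$. This proves (3.2). ∎

### 3.4. Proofs of Theorem 3.1 and Theorem A

*Proof of Theorem 3.1.* **Item (4).** Fix a rational $s>0$ and a compact $\Sigma\subset F^\circ$. Almost surely $X_s\notin Z$ on $\{s<\zeta\}$. Let $T_j$ be the first time in $[s,\zeta)$ at which $\rho_F(X)\le4^{-j}$, with $T_j=\infty$ if there is none. Let $\mathsf A_j$ be the event that $T_j<\infty$ and that $X$ explodes or visits $G^\circ$ during $[T_j,T_{j+1})$.

Apply Proposition 3.6, with $a$ in a countable dense subset of $\Sigma$. For all large $j$ it gives

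$$\mathbb P(\mathsf A_j\mid\mathcal F_{T_j})\ge c\quad\text{on }\{s<T_j<\infty,\ (X_{T_j})_F\in\Sigma\}.\tag{3.3}$$

Suppose that the path, including $X_\zeta$, first meets $F$ after $s$ at a time $t'$, and that $X_{t'}$ is interior to $\Sigma$ in $F$. Then all $T_j$ are finite and increase to $t'$. So (3.3) applies for all large $j$. By Lévy's conditional Borel–Cantelli lemma, infinitely many $\mathsf A_j$ occur, almost surely on this event. Since $T_{j+1}<\zeta$, none of them is an explosion. Hence $X$ visits $G^\circ$ infinitely often in $(s,t')$.

Take the intersection over rational $s$ and over a compact exhaustion of $F^\circ$. Given any $t\le\zeta$ with $X_t\in F^\circ$, choose a rational $s<t$ so close to $t$ that $X[s,t]$ lies in a cylinder at $X_t$. The first meeting with $F$ after $s$ then takes place in $F^\circ$, no later than $t$. This proves (4).

**Item (2).** Suppose that $F$ is not accessible. If $\delta(F)\ge2$, apply (C) from rational times, in countably many cylinders covering $F^\circ$. The process $\widetilde R$ is continuous and positive. So $F^\circ$ is not reached, even at time $\zeta$.

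Otherwise, some flat $G\supsetneq F$ has $\delta(G)\le0$. By (4), a path reaching $F^\circ$ visits $G^\circ$ before time $\zeta$. This is impossible, since $G^\circ\cap\Omega=\varnothing$ by Lemma 2.1.

Now let $F$ be accessible, and let $Q$ be a cylinder at a point of $F^\circ$. Lemma 2.1 gives $\overline Q\setminus\Omega\subset F^\circ$. By Lemmas 3.3 and 3.4(2), the probability of meeting $F^\circ$ is at least $1/2$ from q.e. point of some ball disjoint from $Z$. As a function of the starting point, this probability is $L$-harmonic on the connected set $\mathbb R^n\setminus Z$. It is therefore positive everywhere on that set.

**Item (3).** Here $F^\circ\subset\Omega$. Each visit to $F^\circ$ lies in an interval $(s,\tau)$, where $s$ is rational and $\tau$ is the next exit or explosion time for one of countably many cylinders. In that interval, the visits are the zeros of $\widetilde R$. Now apply (C) and §2.2.

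**Item (1).** If $\delta(F)>0$ for all flats, then $\Omega=\mathbb R^n$, and Lemma 3.3 forces $\zeta=\infty$.

Otherwise, put $F=\bigcap_{A\in\mathcal A}A$. By Lemma 3.2, $\rho_F(X)^2$ is a $\mathrm{BESQ}(\delta(F))$ up to time $\zeta$. If $\delta(F)\le0$, then $F\cap\Omega=\varnothing$. So $\zeta$ is at most the finite time at which this squared Bessel process vanishes.

If $\delta(F)>0$, choose $G\supsetneq F$ with $\delta(G)\le0$. On $\{\zeta=\infty\}$, the process $\rho_F(X)$ reaches $4^j$ for all large $j$. The stratum $G^\circ$ cannot be visited before $\zeta$. Hence, by the last assertion of Proposition 3.6, after reaching $4^j$ the process explodes before reaching $4^{j+1}$ with conditional probability at least $c$. Thus $\zeta<\infty$ almost surely. Lemma 3.3 completes the proof. ∎

*Proof of Theorem A.* In the coordinates $x_i/\sqrt{2D_i}$, let $\mathcal A$ consist of all the subspaces $\{x_i=x_j\}$, including those with $\beta_{ij}=0$. They have codimension $d\ge2$. Flats correspond to patterns, larger flats correspond to finer patterns, and the two definitions of $\delta$ agree. Items (1), (2), (4) and (5) now follow from Theorem 3.1.

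For Item (3), Theorem 3.1 and Lemma 2.1 show that the patterns possible at time $\zeta$ are exactly the accessible ones with $\delta(\mathcal P)\le0$. If such a pattern had two or more clusters, each cluster alone would define a strictly finer pattern. Each would then have positive $\delta$, contradicting $\delta(\mathcal P)\le0$.

So there is a single cluster $K$. By additivity, accessibility now says exactly that $\delta(K')>0$ for every cluster $K'\subsetneq K$. ∎

## 4. Diffusions attached to analytic weights

In this section $w$ is any weight as in §1.1, and we prove Theorem B.

### 4.1. Curves that fill the tubes around a stratum

Keep the notation of §2.3. For a non-empty set $I$ of indices with all $a_i>0$, the intersection $E_I=\bigcap_{i\in I}E_i$ is a closed submanifold, and $\pi(E_I)\subset S$. Call a point of $S\cap V$ *regular* if it is a regular value of all the maps $\pi|_{E_I}:E_I\to S$.

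**Lemma 4.1.** *The regular points are dense in $S\cap V$. Every analytic subset or submanifold of $\Omega$ of positive codimension is a countable union of submanifolds of constant type.*

*Proof.* By properness and Sard's theorem, the non-regular points form a closed subanalytic set of dimension less than $\dim S$. In the set of regular points, each $\pi(E_I)$ is both open and closed. By §2.3, the type is therefore locally constant there.

Analytic and subanalytic sets are countable unions of analytic submanifolds [BM88]. The second assertion follows by induction on the dimension. ∎

**Proposition 4.2.** *Let $S$ be of type $(\delta,m)$. There are a probability space $(\Theta,d\omega)$, a compact set $\Sigma\subset S$, a constant $C$, and a measurable family of smooth curves $\gamma_\omega:[0,\infty)\to\Omega$ with the following properties.*

1. *$|\dot\gamma_\omega(t)|\le Ce^{-t}$, and $\gamma_\omega(\infty)\in\Sigma$.*
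2. *For every Borel function $g\ge0$,*
$$\int_\Theta\int_0^\infty g(\gamma_\omega(t))\,e^{-\delta t}t^{m-1}\,dt\,d\omega\le C\int g\,d\mu .$$

*Proof.* Choose a regular point of $S$. Its type is $(\delta,m)$, so some point above it lies on $m$ hypersurfaces with $b_i=\delta a_i$. Number them by $I=\{1,\dots,m\}$.

The map $\pi|_{E_I}$ is a submersion to $S$ at this point. Move the point slightly within $E_I$, so that it lies on no other hypersurface. Then $y_1,\dots,y_m$ and the components of $s\circ\pi$ have independent differentials. Complete them to local coordinates $(y,s,v)$.

By (2.1), each component of $z\circ\pi$ is bounded by a multiple of $|y^a|$, where $y^a=\prod_{i\in I}y_i^{a_i}$. Each is therefore divisible by $y^a$. Thus

$$\pi(y,s,v)=\big(s,\ y^a\,\chi(y,s,v)\big),\qquad\pi^*\mu\asymp|y^a|^{\delta}\prod_{i\in I}\frac{dy_i}{|y_i|}\,ds\,dv,$$

with $\chi$ analytic.

Let $\omega=(\theta,s,v)$, where $(s,v)$ is uniform in a small closed box and $\theta$ is uniform in the simplex $\{\theta_i\ge0,\ \sum\theta_i=1\}$. For a small fixed $\epsilon>0$, put

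$$y_i(t)=\epsilon\,e^{-\theta_it/a_i},\qquad\gamma_\omega(t)=\pi(y(t),s,v).$$

Along this curve, $s$ is constant, $y^a$ is a constant multiple of $e^{-t}$, and $\dot y$ is bounded. This gives (1), with $\gamma_\omega(\infty)=(s,0)$.

In the variables $(t,\theta)$, the measure $\prod dy_i/y_i$ is a constant multiple of $t^{m-1}dt\,d\theta$. Since $\pi$ is injective off a null set, (2) follows by a change of variables. ∎

Let $\nu$ be the law of $\gamma_\omega(\infty)$. It is a probability measure on $\Sigma$.

**Corollary 4.3.** *Suppose that $\delta<2$, or that $\delta=2$ and $m\ge3$. Then $\nu(|u|)^2\le C\,\mathcal E_1(u)$ for all $u\in C_c^\infty(\Omega)$. If $\delta<2$, then for all $\lambda\ge e^2$,*

$$\nu(|u|)^2\le C\lambda^{\delta/2-1}\,\mathcal E_\lambda(u).\tag{4.1}$$

*Proof.* For $T\ge1$, Proposition 4.2(1) gives

$$|u(\gamma_\omega(\infty))|\le\int_T^{T+1}|u(\gamma_\omega(t))|\,dt+C\int_T^\infty|\nabla u(\gamma_\omega(t))|\,e^{-t}\,dt .$$

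Integrate in $\omega$, and apply the Cauchy–Schwarz inequality and Proposition 4.2(2). We obtain

$$\nu(|u|)^2\le Ce^{\delta T}\|u\|_{L^2(\mu)}^2+C\,\mathcal E(u)\int_T^\infty e^{(\delta-2)t}t^{1-m}\,dt .$$

The last integral converges under our hypothesis. Take $T=1$ for the first assertion, and $e^{2T}=\lambda$ for the second. ∎

### 4.2. Proof of Theorem B

The law of the process has the same null sets as $\mathbb P_\mu$, so we work with $\mathbb P_\mu$. For every compact $\Sigma\subset S$ and all small $r$, (1.2) gives

$$\mu(\Sigma_r)\le Cr^\delta|\log r|^{m-1}.\tag{4.2}$$

**Item (1).** Suppose that $\delta<2$, or that $\delta=2$ and $m\ge3$. By Corollary 4.3 and (D5), $S$ has positive capacity. By (D2), it is visited with positive probability.

In the remaining cases, the numbers $e_j=2^{(2-\delta)j}j^{m-1}$ satisfy $\sum1/e_j=\infty$. Fix a compact $\Sigma\subset S$. Let $\phi_j$ be the function that equals $1$ on $\Sigma_{2^{-j-1}}$, vanishes off $\Sigma_{2^{-j}}$, and is affine in $\operatorname{dist}(\cdot,\Sigma)$ in between. The gradients of the $\phi_j$ have essentially disjoint supports, and $\mathcal E(\phi_j)\le Ce_j$ by (4.2).

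Let $u$ be the convex combination of $\phi_J,\dots,\phi_{J'}$ with coefficients proportional to $1/e_j$. Then $u=1$ near $\Sigma$, and

$$\mathcal E_1(u)\le C\Big(\sum_{j=J}^{J'}1/e_j\Big)^{-1}+\mu(\Sigma_{2^{-J}}).$$

Let $J'\to\infty$ and then $J\to\infty$. It follows that $\Sigma$ has zero capacity. Hence so does $S$, and $S$ is almost never visited.

**Item (2), upper bound.** Fix a compact $\Sigma\subset S$, and let $h=r^2$ be small. Apply (D4) with $V=\Sigma_r$, $\lambda=1/h$, and a Lipschitz cutoff vanishing off $\Sigma_{2r}$. This gives

$$\mathbb P_\mu(\sigma_{\Sigma_r}\le h)\le C\mu(\Sigma_{2r})\le Ch^{\delta/2}|\log h|^{m-1}.$$

By subinvariance, the same bound holds for a visit to $\Sigma$ during any given interval of length $h$.

Let $N_j$ be the number of dyadic intervals of length $2^{-j}$ in $[0,T]$ that contain such a visit. Then $\mathbb E_\mu N_j\le C_T\,2^{j(1-\delta/2)}j^{m-1}$. So $\sum_j2^{-\alpha j}N_j<\infty$ almost everywhere, for every $\alpha>\max(0,1-\delta/2)$. Exhausting $S$ and the time axis gives the upper bound.

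**Item (2), lower bound.** Suppose that $\kappa=1-\delta/2>0$. Let $H$ be the additive functional with Revuz measure $\nu$. The first formula in (D5) shows that $dH$ is carried by $\{t:X_t\in S\}$, and that $\mathbb P_\mu(H_1>0)>0$.

Put $g_h(x)=\mathbb E_xH_h$. By (4.1) and (D5), for small $h$,

$$\nu(g_h)\le e\,\mathbb E_\nu\int_0^\infty e^{-t/h}\,dH_t\le Ch^\kappa .$$

The Markov property and (D5) now give

$$\mathbb E_\mu\int_0^1(H_{s+h}-H_s)\,dH_s=\mathbb E_\mu\int_0^1g_h(X_s)\,dH_s\le Ch^\kappa .$$

The measure $dH$ has no atoms. Summing over dyadic $h$, we conclude that almost everywhere

$$\int_0^1\!\!\int_0^1|t-s|^{-\alpha}\,dH_s\,dH_t<\infty\qquad\text{for all }\alpha<\kappa .$$

By Frostman's criterion, the set of visits to $S$ has dimension at least $\kappa$ on the event $\{H_1>0\}$. ∎
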